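\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ha}{H^1_{\rm atom}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbf N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\numberwithin{equation}{section}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lema}[equation]{Lemma}
\newtheorem{propo}[equation]{Proposition}

\begin{document}

\title[H\"ormander's theorem for the Dunkl transform]{A short proof of H\"ormander's multiplier theorem for the Dunkl transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cF$ be the Dunkl transform attached to a root system in $\RR^N$ and a multiplicity function $k\ge0$, and let $\NN$ be the homogeneous dimension. Dziuba\'nski and Hejna proved that if $m$ satisfies H\"ormander's condition of order $s>\NN$, then $f\mapsto\cF^{-1}(m\cF f)$ is of weak type $(1,1)$ and is bounded on $L^p$, $1<p<\infty$, and on the atomic Hardy space $H^1$. We give a short proof. We split $m$ according to the support of its classical Fourier transform, and an energy inequality shows that each piece acts within a finite distance. The three conclusions then follow from one $L^2$ estimate. Dunkl translations, off-diagonal heat kernel bounds and characterizations of the Dunkl Hardy space are not used. One more lemma lowers the smoothness to the recently established range $s>\NN/2$.
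\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Let $R\subset\RR^N$ be a root system normalized by $|\alpha|^2=2$, let $G$ be the group generated by its reflections $\sigma_\alpha$, and let $k\ge0$ be a $G$-invariant function on $R$. Put
\[
w(x)=\prod_{\alpha\in R}|\langle x,\alpha\rangle|^{k(\alpha)},\qquad dw=w(x)\,dx,\qquad \NN=N+\sum_{\alpha\in R}k(\alpha).
\]
With $E$ denoting the Dunkl kernel, the Dunkl transform is
\[
\cF f(\xi)=c_k^{-1}\int E(-i\xi,x)f(x)\,dw(x),\qquad c_k=\int e^{-|x|^2/2}\,dw(x).
\]
It is unitary on $L^2(dw)$, so each bounded function $m$ defines a bounded operator $\cT_mf=\cF^{-1}(m\cF f)$ on that space. In this paper $\widehat m(x)=\int e^{-i\langle x,\xi\rangle}m(\xi)\,d\xi$ and $*$ always mean the \emph{classical} Fourier transform and convolution, and $\|m\|_{W^s_2}=\|(1+|x|)^s\widehat m\|_{L^2(dx)}$. We write $\Ha$ for the Coifman--Weiss Hardy space of $(\RR^N,|x-y|,dw)$.

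Our aim is a short proof of the following theorem of Dziuba\'nski and Hejna \cite{DH}.

\begin{teo}\label{teo:main}
Fix a smooth radial function $\psi$ which is supported in $\{1/4\le|\xi|\le4\}$ and equals $1$ on $\{1/2\le|\xi|\le2\}$. Let $s>\NN$ and suppose that
\begin{equation}\label{eq:M}
M=\sup_{t>0}\|\psi(\cdot)m(t\,\cdot)\|_{W^s_2}<\infty.
\end{equation}
Then $\cT_m$ is
\begin{enumerate}[\rm(A)]
\item of weak type $(1,1)$ with respect to $dw$,
\item bounded on $L^p(dw)$ for $1<p<\infty$,
\item bounded on $\Ha$.
\end{enumerate}
In each case the norm is at most a constant multiple of $M$.
\end{teo}

The proof in \cite{DH} estimates the integral kernels of the dyadic parts of $\cT_m$. It rests on a support theorem for Dunkl translations, on Gaussian and H\"older bounds for the heat kernel \cite{ADH}, and on a comparison of Sobolev norms \cite{ABDH}. Part (C) also needs the atomic \cite{DHatom} and the Riesz transform \cite{ADH} characterizations of the Dunkl Hardy space. Later, Bui \cite{Bui} obtained (B) for $s>\NN/2$ with $W^s_\infty$ in place of $W^s_2$. Chang, Li, Wen and Wu \cite{CLWW} proved (A) and (B) under \eqref{eq:M} with $s>\NN/2$, through a pointwise bound for $E$ that comes from a study of oscillatory matrix differential equations. Dziuba\'nski and Hejna-\L y\.zwa \cite{DHL} combined their estimates with operator atoms and molecules to treat the Hardy spaces $H^p$, $p\le1$.

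We use none of these results, and we never form the kernel of $\cT_m$. The starting point is that the multiplier $e^{it\langle v,\xi\rangle}$ solves a first order transport equation, whose speed is finite modulo $G$. This gives the next statement, which takes the place of the support theorem of \cite{DH}. Here $B(y,r)$ is a closed Euclidean ball and $\cO(A)=\bigcup_{\sigma\in G}\sigma(A)$.

\begin{teo}\label{teo:support}
Let $n$ be a bounded smooth function with $\supp\widehat n\subseteq B(0,\rho)$. If $f\in L^2(dw)$ is supported in $B(y,r)$, then $\cT_nf$ is supported in $\cO(B(y,r+\rho))$.
\end{teo}

We write $m$ as a sum of such symbols. Applied to an atom, each summand produces a function supported in at most $|G|$ balls, so only $L^2$ norms have to be estimated, and Plancherel's theorem does this. The proof of Theorem~\ref{teo:main} is complete at the end of Section~\ref{sec:C}, and it needs only $s>(\NN+N)/2$. Section~\ref{sec:half} is a supplement which reaches $s>\NN/2$. The results are known; the contribution of this paper is the proof.

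Several of the ideas have precedents. Cutting the Fourier transform of a symbol in order to exploit finite propagation is a standard method for functions of a Laplacian \cite{CGT,CS,SW}. Here it is applied to the $N$ commuting Dunkl operators, which makes radiality unnecessary. Finite speed for Dunkl wave equations and symmetric systems was studied in \cite{BO,Mej}. The bounds in Lemma~\ref{lem:heat} are weak forms of those in \cite{ADH}; we derive them from log-convexity, a property also considered in \cite{LQ}. In Section~\ref{sec:cons}, the commutator with $x_j-y_j$ and the chain of balls are adapted from \cite{DHrem,DHatom}.

\section{Preliminaries}

We list the standard facts that will be used; see \cite{Dunkl89,Dunkl91,deJeu} and the survey \cite{Rsurvey}. We abbreviate $\|f\|_p=\|f\|_{L^p(dw)}$ and $V(x)=w(B(x,1))$. The constants $C,c>0$ depend only on $R,k,s,\psi$ and on fixed auxiliary functions.

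The measure $dw$ is $G$-invariant and homogeneous of degree $\NN$, and
\[
w(B(x,r))\sim r^N\prod_{\alpha\in R}(|\langle x,\alpha\rangle|+r)^{k(\alpha)}.
\]
Hence it is doubling, and
\begin{equation}\label{eq:V}
V(\lambda x)\ge cV(y)\qquad\text{whenever } |x-y|\le2,\ \lambda\ge1.
\end{equation}

The Dunkl operators
\[
T_vf(x)=\partial_vf(x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\langle\alpha,v\rangle\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},\qquad v\in\RR^N,
\]
preserve the Schwartz class $\cS$ and are skew-symmetric on it with respect to $dw$. We write $T_j$ when $v$ is the $j$th coordinate vector. From the definition,
\begin{equation}\label{eq:product}
T_v(fg)=f\,T_vg+(\partial_vf)g+\sum_{\alpha\in R}\frac{k(\alpha)}2\langle\alpha,v\rangle\frac{f-f\circ\sigma_\alpha}{\langle\alpha,\cdot\rangle}\;g\circ\sigma_\alpha .
\end{equation}
The last sum vanishes if $f$ is $G$-invariant.

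The kernel $E$ is entire and symmetric on $\mathbb C^N\times\mathbb C^N$. It satisfies $T_vE(\cdot,z)=\langle v,z\rangle E(\cdot,z)$, $E(0,z)=1$, and $E(\lambda\sigma x,\sigma z)=E(x,\lambda z)$ for $\lambda\in\mathbb C$, $\sigma\in G$. By R\"osler's positivity theorem \cite{R99}, for $y\in\RR^N$ there is a compactly supported probability measure $\mu_y$ on $\RR^N$ with $E(x,y)=\int e^{\langle x,\eta\rangle}d\mu_y(\eta)$. Thus $E(\cdot,y)$ is positive and log-convex on $\RR^N$, and $E(-i\xi,y)=\overline{E(i\xi,y)}$ has modulus at most $1$. Dunkl's Gaussian formula \cite{Dunkl91} reads
\[
\int E(\xi,z)E(\xi,z')e^{-|\xi|^2/2}\,dw(\xi)=c_k\,e^{(\langle z,z\rangle+\langle z',z'\rangle)/2}E(z,z'),\qquad z,z'\in\mathbb C^N,
\]
where $\langle\cdot,\cdot\rangle$ is bilinear. Set $h(x,y)=e^{-(|x|^2+|y|^2)/2}E(x,y)$; this is a multiple of the heat kernel at time $1/2$. The choices $(z,z')=(y,0)$ and $(z,z')=(-ix,iy)$ give
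\begin{equation}\label{eq:h}
\int h(x,y)\,dw(x)=c_k,\quad \int E(-i\xi,x)E(i\xi,y)e^{-|\xi|^2/2}\,dw(\xi)=c_kh(x,y).
\end{equation}

The transform $\cF$ is an automorphism of $\cS$, and $\cF(T_vf)=i\langle v,\cdot\rangle\cF f$ for $f\in\cS$. If $f\in L^1(dw)$ has compact support, then $\cF f$ is smooth, and differentiation under the integral sign gives
\begin{equation}\label{eq:xj}
\cF(x_jf)=iT_j\cF f.
\end{equation}

An \emph{atom} is a function $a$ supported in a ball $B$ with $\|a\|_\infty\le w(B)^{-1}$ and $\int a\,dw=0$. The space $\Ha$ consists of the sums $\sum c_ia_i$ of multiples of atoms with $\sum|c_i|<\infty$, and is normed by the infimum of $\sum|c_i|$. It is complete, and $\|f\|_1\le\|f\|_{\Ha}$. As on any space of homogeneous type \cite[Theorem A]{CW},
\begin{equation}\label{eq:CW}
\|f\|_{\Ha}\le Cw(B)^{1/2}\|f\|_2\quad\text{if $\supp f\subseteq B$ and $\int f\,dw=0$}.
\end{equation}
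Finally, the dilation $f_t(x)=t^{-\NN}f(x/t)$ is an isometry of $L^1(dw)$ and of $\Ha$, and $\cF f_t(\xi)=\cF f(t\xi)$.

\section{Size and support estimates -- proof of Theorem \ref{teo:support}}

\subsection{Size of the Dunkl transform of a localized function}

\begin{lema}\label{lem:heat}
For all $x,y\in\RR^N$ we have $h(x,y)+|\nabla_xh(x,y)|\le C/V(x)$.
\end{lema}

\begin{proof}
Let $p=\nabla_x\log h(x,y)$. Since $\log h(\cdot,y)+|\cdot|^2/2$ is convex,
\[
h(x+v,y)\ge h(x,y)\,e^{\langle p,v\rangle-|v|^2/2}.
\]
Choose a unit vector $\omega$ with $\langle p,\omega\rangle=|p|$. For $v\in B(2\omega,1)$ we have $\langle p,v\rangle\ge|p|$ and $|v|\le3$. We integrate $h(\cdot,y)$ over $B(x+2\omega,1)$ and use \eqref{eq:h} and \eqref{eq:V}:
\[
c_k\ge e^{-9/2}h(x,y)e^{|p|}V(x+2\omega)\ge c\,h(x,y)(1+|p|)V(x).\qedhere
\]
\end{proof}

We shall test multipliers on functions $b$ such that
\begin{equation}\label{eq:b}
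b\in L^2(dw),\qquad \supp b\subseteq B(y,r),\qquad \int b\,dw=0.
\end{equation}
For such $b$ put
\[
b^\sharp=|\cF b|+\sum_{j=1}^N\big|\cF\big((x_j-y_j)b\big)\big|.
\]

\begin{lema}\label{lem:plancherel}
If $b$ satisfies \eqref{eq:b} with $r\le1$, then for $\lambda\ge1$
\[
\int_{|\xi|\le\lambda}(b^\sharp)^2\,dw\le C\lambda^{\NN}\min(1,\lambda r)\,V(y)^{-1}\|b\|_1^2.
\]
\end{lema}

\begin{proof}
Let $f\in L^1(dw)$ be supported in $B(y,r)$. By \eqref{eq:h},
\[
\int|\cF f(\xi)|^2e^{-|\xi|^2/(2\lambda^2)}\,dw(\xi)=c_k^{-1}\lambda^{\NN}\iint h(\lambda x,\lambda z)f(x)\overline{f(z)}\,dw(x)\,dw(z).
\]
By Lemma~\ref{lem:heat} and \eqref{eq:V}, this is at most $C\lambda^{\NN}V(y)^{-1}\|f\|_1^2$. For $f=b$ we may also replace $h(\lambda x,\lambda z)$ by $h(\lambda x,\lambda z)-h(\lambda y,\lambda z)$, and the gradient bound gives the extra factor $\lambda r$. For $f=(x_j-y_j)b$ we use $\|f\|_1^2\le r^2\|b\|_1^2$ and $r^2\le\min(1,\lambda r)$.
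\end{proof}

\subsection{Finite propagation}

\begin{proof}[Proof of Theorem \ref{teo:support}]
By density we may assume that $f$ is smooth. Fix $v\in\RR^N$ and set $u(t,\cdot)=\cF^{-1}(e^{it\langle v,\cdot\rangle}\cF f)$. This is a smooth curve in $\cS$ with $\partial_tu=T_vu$. Take a smooth nondecreasing function $\theta$ that vanishes exactly on $(-\infty,r]$ and equals $1$ on $[r+1,\infty)$. For $t\ge0$ let
\[
\varphi(t,x)=\prod_{\sigma\in G}\theta\big(|x-\sigma y|-t|v|\big).
\]
Then $\varphi$ is smooth, $G$-invariant in $x$, and equal to $1$ for large $x$. Also $(\partial_t-\partial_v)\varphi\le0$, because this holds for each factor. Skew-symmetry and \eqref{eq:product} give $2\operatorname{Re}\int\varphi\,\bar u\,T_vu\,dw=-\int(\partial_v\varphi)|u|^2\,dw$. Therefore
\[
\frac d{dt}\int\varphi|u|^2\,dw=\int(\partial_t\varphi-\partial_v\varphi)|u|^2\,dw\le0.
\]
The integral $\int\varphi|u|^2\,dw$ vanishes at $t=0$, hence also at $t=1$. So $\cF^{-1}(e^{i\langle v,\cdot\rangle}\cF f)$ is supported in $\cO(B(y,r+|v|))$.

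If $n\in L^1(d\xi)$, the theorem follows from Fubini's theorem and
\[
n(\xi)=(2\pi)^{-N}\int_{|v|\le\rho}\widehat n(v)e^{i\langle v,\xi\rangle}\,dv.
\]
In general, take $\chi\in\cS$ with $\chi(0)=1$ and $\supp\widehat\chi\subseteq B(0,1)$. Apply this case to $n\chi(\varepsilon\,\cdot)$, with $\rho+\varepsilon$ in place of $\rho$, and let $\varepsilon\to0$.
\end{proof}

\section{Consequences of Theorem \ref{teo:support}}\label{sec:cons}

Theorem~\ref{teo:support} localizes $\cT_nb$ to the orbit of a ball, whereas an atom lives on a single ball. One power of the Euclidean distance makes up the difference.

\begin{lema}\label{lem:orbit}
If $f\in L^2(dw)$ is supported in $\cO(B(y,2))$ and $\int f\,dw=0$, then
\[
\|f\|_{\Ha}\le CV(y)^{1/2}\big\|(1+|x-y|)f\big\|_2.
\]
\end{lema}

\begin{proof}
Let $\chi_z=w(B(z,2))^{-1}\mathbf 1_{B(z,2)}$. By doubling, $\chi_z-\chi_{z'}$ is a bounded multiple of an atom when $|z-z'|\le1$. Moving from $z$ to $y$ in steps of length at most $1$ gives $\|\chi_z-\chi_y\|_{\Ha}\le C(1+|z-y|)$.

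Write $f=\sum_zf_z$, where $z$ runs over the orbit of $y$ and the $f_z$ are restrictions of $f$ to disjoint sets contained in the respective balls $B(z,2)$. The numbers $c_z=\int f_z\,dw$ have sum zero, so
\[
f=\sum_z(f_z-c_z\chi_z)+\sum_zc_z(\chi_z-\chi_y).
\]
We have $|c_z|\le CV(y)^{1/2}\|f_z\|_2$ and $\|f_z-c_z\chi_z\|_2\le\|f_z\|_2$. Thus \eqref{eq:CW} yields
\[
\|f\|_{\Ha}\le CV(y)^{1/2}\sum_z(1+|z-y|)\|f_z\|_2.
\]
It remains to note that $1+|z-y|\le3(1+|x-y|)$ for $x\in B(z,2)$.
\end{proof}

For a smooth function $n$ define the $G$-invariant majorant
\[
n^*(\xi)=\sup\{|n(\zeta)|+|\nabla n(\zeta)|:\zeta\in\cO(B(\xi,1))\}.
\]

\begin{propo}\label{prop:piece}
Let $n$ be bounded and smooth with $\supp\widehat n\subseteq B(0,1)$, and let $b$ satisfy \eqref{eq:b} with $r\le1$. Then
\[
\|\cT_nb\|_{\Ha}\le CV(y)^{1/2}\|n^*b^\sharp\|_2.
\]
\end{propo}

\begin{proof}
By Theorem~\ref{teo:support}, $f=\cT_nb$ is supported in $\cO(B(y,2))$. Its integral is $c_kn(0)\cF b(0)=0$. From \eqref{eq:xj} and \eqref{eq:product},
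\[
\cF\big((x_j-y_j)f\big)=n\,\cF\big((x_j-y_j)b\big)+i(\partial_jn)\cF b+i\sum_{\alpha\in R}\frac{k(\alpha)}2\alpha_j\frac{n-n\circ\sigma_\alpha}{\langle\alpha,\cdot\rangle}(\cF b)\circ\sigma_\alpha.
\]
The difference quotients are bounded by $Cn^*$. Indeed, $|\xi-\sigma_\alpha\xi|=\sqrt2\,|\langle\alpha,\xi\rangle|$; use the mean value theorem if this is at most $1$, and the triangle inequality otherwise. Since $n^*$ and $dw$ are $G$-invariant, Plancherel's theorem gives $\|(1+|x-y|)f\|_2\le C\|n^*b^\sharp\|_2$. Now apply Lemma~\ref{lem:orbit}.
\end{proof}

\section{Multipliers}\label{sec:mult}

Let $m$ satisfy \eqref{eq:M}. Since $s>N/2$, the Sobolev embedding gives $\|m\|_\infty\le CM$. Fix $\Phi\in\cS$ such that $\widehat\Phi=1$ on $B(0,1/2)$ and $\supp\widehat\Phi\subseteq B(0,1)$. Write $\Phi^{[t]}(\xi)=t^N\Phi(t\xi)$, and similarly for other functions. Let $\Psi=\Phi-\Phi^{[1/2]}$, so that $\supp\widehat\Psi\subseteq\{1/4\le|x|\le1\}$.

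\begin{lema}\label{lem:symbol}
The function $n=m*\Psi$ satisfies $n^*(\xi)\le CM(1+|\xi|)^{N/2-s}$.
\end{lema}

\begin{proof}
For $\lambda\ge1$ let $A_\lambda=\{3\lambda/4\le|\xi|\le3\lambda/2\}$, $m'=\psi(\cdot/\lambda)m$ and $m''=m-m'$. A change of variables in \eqref{eq:M} gives
\begin{equation}\label{eq:mprime}
\big\||x|^s\widehat{m'}\big\|_{L^2(dx)}\le M\lambda^{N/2-s}.
\end{equation}
As $|x|^{-s}\widehat\Psi\in L^2(dx)$, Fourier inversion and the Cauchy--Schwarz inequality yield $|m'*\Psi|\le CM\lambda^{N/2-s}$. The function $m''$ vanishes within distance $\lambda/4$ of $A_\lambda$, so
\begin{equation}\label{eq:msecond}
|m''*\Psi|\le CM\int_{|\zeta|\ge\lambda/4}|\Psi(\zeta)|\,d\zeta\le CM\lambda^{-s}\quad\text{on }A_\lambda.
\end{equation}
Together with $|n|\le CM$, this gives $|n(\xi)|\le CM(1+|\xi|)^{N/2-s}$. The same argument applies to $\partial_jn=m*\partial_j\Psi$.
\end{proof}

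\begin{lema}\label{lem:key}
There is $\delta>0$ such that, for $n=m*\Psi$ and every $b$ satisfying \eqref{eq:b} with $r\le1$,
\[
\|n^*b^\sharp\|_2\le CMr^\delta V(y)^{-1/2}\|b\|_1.
\]
\end{lema}

\begin{proof}
Since $s>\NN\ge(\NN+N)/2$, we can choose $0<\delta\le1/2$ with $\NN+N+2\delta<2s$. Split $\RR^N$ into the unit ball and dyadic annuli. By Lemmas~\ref{lem:symbol} and~\ref{lem:plancherel},
\[
\|n^*b^\sharp\|_2^2\le CM^2V(y)^{-1}\|b\|_1^2\sum_{\lambda=1,2,4,\dots}\lambda^{N-2s}\lambda^{\NN}(\lambda r)^{2\delta},
\]
and the sum is $Cr^{2\delta}$.
\end{proof}

All three parts of Theorem~\ref{teo:main} come from the following decomposition.

\begin{propo}\label{prop:main}
Let $b$ satisfy \eqref{eq:b} with any $r>0$. Then $\cT_mb=\sum_{j\ge0}g_j$ in $L^2(dw)$, where $\supp g_0\subseteq\cO(B(y,2r))$ and
\[
\|g_0\|_{\Ha}\le CMw(B(y,r))^{1/2}\|b\|_2,\qquad \|g_j\|_{\Ha}\le CM2^{-j\delta}\|b\|_1\quad(j\ge1).
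\]
\end{propo}

\begin{proof}
Let $m_0=m*\Phi^{[r]}$, $m_j=m*\Psi^{[2^jr]}$ for $j\ge1$, and $g_j=\cT_{m_j}b$. The sums $m_0+\dots+m_J=m*\Phi^{[2^Jr]}$ converge to $m$ boundedly and almost everywhere. Hence $\sum g_j=\cT_mb$ in $L^2(dw)$. Theorem~\ref{teo:support} gives the support of $g_0$.

Fix $j$. Replacing $(m,b,y,r)$ by $(m(t\,\cdot),b_t,ty,tr)$ replaces $g_j$ by $(g_j)_t$ and changes neither side of the asserted inequalities. So we may assume that $2^jr=1$, and apply Proposition~\ref{prop:piece} with $n=m_j$. If $j=0$, then $n=m*\Phi$, so $n^*\le CM$, while $\|b^\sharp\|_2\le C\|b\|_2$. If $j\ge1$, then $n=m*\Psi$ and $r=2^{-j}$, so Lemma~\ref{lem:key} applies.
\end{proof}

\section{Proof of Theorem \ref{teo:main} (A) and (B)}

We may assume that $M=1$. If $b$ satisfies \eqref{eq:b}, then Proposition~\ref{prop:main} gives
\begin{equation}\label{eq:CZ}
\int_{\cO(B(y,2r))^c}|\cT_mb|\,dw\le\sum_{j\ge1}\|g_j\|_1\le C\|b\|_1.
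\end{equation}
Let $f\in L^1(dw)\cap L^2(dw)$ and $\lambda>0$. The dyadic Calder\'on--Zygmund decomposition for the doubling measure $dw$ gives $f=g+\sum_ib_i$, with convergence in $L^2(dw)$. Each $b_i$ satisfies \eqref{eq:b} for some ball $B_i$, and
\[
\|g\|_2^2\le C\lambda\|f\|_1,\qquad \sum_iw(B_i)\le C\lambda^{-1}\|f\|_1,\qquad\sum_i\|b_i\|_1\le2\|f\|_1.
\]
By Chebyshev's inequality and \eqref{eq:CZ},
\begin{align*}
w(\{|\cT_mf|>\lambda\})&\le\frac4{\lambda^2}\|\cT_mg\|_2^2+\sum_iw(\cO(2B_i))+\frac2\lambda\sum_i\int_{\cO(2B_i)^c}|\cT_mb_i|\,dw\\
&\le C\lambda^{-1}\|f\|_1.
\end{align*}
This is (A). The Marcinkiewicz theorem gives (B) for $p\le2$. The range $p>2$ follows by duality, since $\cT_m^*=\cT_{\bar m}$ and $\bar m$ also satisfies \eqref{eq:M}. \qed

\section{Proof of Theorem \ref{teo:main} (C)}\label{sec:C}

An atom $a$ with ball $B$ satisfies $\|a\|_1\le w(B)^{1/2}\|a\|_2\le1$. Summing the bounds of Proposition~\ref{prop:main}, we get $\|\cT_ma\|_{\Ha}\le CM$.

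By (A), $\cT_m$ extends to a continuous map from $L^1(dw)$ to $L^{1,\infty}(dw)$. Let $f=\sum c_ia_i$ be an atomic decomposition. It converges in $L^1(dw)$, so $\sum c_i\cT_ma_i$ converges to $\cT_mf$ in measure. The latter series also converges absolutely in $\Ha\subset L^1(dw)$, and the two limits must agree. Hence $\|\cT_mf\|_{\Ha}\le CM\sum|c_i|$, and we take the infimum over all decompositions. \qed

\section{Case of smoothness $s>\NN/2$}\label{sec:half}

The same method recovers the range of \cite{CLWW} and of the case $p=1$ of \cite{DHL}.

\begin{teo}\label{teo:half}
Theorem~\ref{teo:main} remains true for $s>\NN/2$.
\end{teo}

Outside Lemma~\ref{lem:key} we have used only $s>N/2$, so only that lemma needs a new proof. The additional input is an averaged substitute for the pointwise bound of \cite{CLWW}. Its proof starts from a monotonicity computation of the kind used in \cite{deJeu,Opdam} to bound eigenfunctions.

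\begin{lema}\label{lem:ball}
For all $y,\zeta\in\RR^N$,
\[
\int_{B(\zeta,1)}|E(i\xi,y)|^2\,dw(\xi)\le C(1+|\zeta|)^{\NN-N}V(y)^{-1}.
\]
\end{lema}

\begin{proof}
For $\tau\in G$ let $u_\tau(\xi)=E(i\xi,\tau y)$, and put $F=\sum_\tau|u_\tau|^2$. We have $u_\tau\circ\sigma_\alpha=u_{\sigma_\alpha\tau}$, so $F$ is $G$-invariant. Since $T_vu_\tau=i\langle v,\tau y\rangle u_\tau$, we have $\operatorname{Re}(\bar u_\tau T_vu_\tau)=0$. Summing over $\tau$ gives, off the reflecting hyperplanes,
\begin{equation}\label{eq:mono}
\partial_vF(\xi)=-\frac12\sum_{\alpha\in R}k(\alpha)\frac{\langle\alpha,v\rangle}{\langle\alpha,\xi\rangle}\sum_{\tau\in G}|u_\tau(\xi)-u_{\sigma_\alpha\tau}(\xi)|^2.
\end{equation}
Complete a system of simple roots $\beta_1,\dots,\beta_d$ to a basis $\beta_1,\dots,\beta_N$ of $\RR^N$, and use the coordinates $t_i=\langle\beta_i,\xi\rangle$. Up to sign, each $\langle\alpha,\xi\rangle$ is a nonnegative combination of $t_1,\dots,t_d$, and the $G$-images of the chamber $\{t_1,\dots,t_d\ge0\}$ cover $\RR^N$ \cite[Chapter~1]{Hum}. By \eqref{eq:mono}, in this chamber $F$ is nonincreasing in $t_1,\dots,t_d$ and does not depend on the other coordinates.

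The chamber is a union of cells $\nu+[0,1]^N$ with $\nu\in\mathbb Z^N$ and $\nu_1,\dots,\nu_d\ge0$. Set $\nu_i'=\min(\nu_i,1)$ for $i\le d$, and $\nu_i'=0$ for $i>d$. If $t\in(0,1)^N$, then $\nu_i'+t_i\le\nu_i+t_i\le(1+|\nu|)(\nu_i'+t_i)$ for $i\le d$. Consequently
\[
F(\nu+t)\le F(\nu'+t),\qquad w(\nu+t)\le(1+|\nu|)^{\NN-N}w(\nu'+t).
\]
So the integral of $F\,dw$ over the cell is at most $(1+|\nu|)^{\NN-N}$ times its integral over $[0,2]^N$. By \eqref{eq:h} and Lemma~\ref{lem:heat}, the latter is at most $Ch(y,y)\le C/V(y)$. Finally, $B(\zeta,1)$ is covered by a bounded number of $G$-images of cells with $|\nu|\le C(1+|\zeta|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:half}]
Let $n$ and $b\ne0$ be as in Lemma~\ref{lem:key}. Choose $0<\delta\le1/2$ so small that
\[
\gamma:=\NN-N+2\delta(N+1)<2s-N,
\]
and put $d\mu=V(y)\|b\|_1^{-2}(b^\sharp)^2\,dw$. We must show that $\int(n^*)^2\,d\mu\le CM^2r^{2\delta}$.

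Lemma~\ref{lem:ball}, Minkowski's inequality and \eqref{eq:V} bound $\mu(B(\zeta,1))$ by $C(1+|\zeta|)^{\NN-N}$. Lemma~\ref{lem:plancherel} bounds it by $Cr(1+|\zeta|)^{\NN+1}$. A weighted geometric mean of the two gives $\mu(B(\zeta,1))\le Cr^{2\delta}(1+|\zeta|)^\gamma$. Hence, with $P(\xi)=(1+|\xi|)^{-N-\gamma-1}$,
\[
\int P(\xi-\zeta)\,d\mu(\xi)\le C\int P(\eta-\zeta)\,\mu(B(\eta,1))\,d\eta\le Cr^{2\delta}(1+|\zeta|)^\gamma.
\]
Since $n=n*\Phi^{[2]}$ and $\Phi\in\cS$, the Cauchy--Schwarz inequality gives
\[
n^*(\xi)^2\le C\sum_{\sigma\in G}\int|n(\zeta)|^2P(\xi-\sigma\zeta)\,d\zeta.
\]
Therefore
\[
\int(n^*)^2\,d\mu\le Cr^{2\delta}\int|n(\zeta)|^2(1+|\zeta|)^\gamma\,d\zeta.
\]
Now $|x|^{-s}\widehat\Psi$ is bounded. So \eqref{eq:mprime}, the classical Plancherel theorem and \eqref{eq:msecond} give $\int_{A_\lambda}|n|^2\,d\zeta\le CM^2\lambda^{N-2s}$ for $\lambda\ge1$. We sum over $\lambda=1,2,4,\dots$, using $\gamma+N-2s<0$, and use $|n|\le CM$ on the unit ball. This gives $\int|n|^2(1+|\zeta|)^\gamma\,d\zeta\le CM^2$ and completes the proof.
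\end{proof}

\begin{thebibliography}{99}

\bibitem{ABDH} J.-Ph. Anker, N. Ben Salem, J. Dziuba\'nski, N. Hamda, \emph{The Hardy space $H^1$ in the rational Dunkl setting}, Constr. Approx. 42 (2015), 93--128.

\bibitem{ADH} J.-Ph. Anker, J. Dziuba\'nski, A. Hejna, \emph{Harmonic functions, conjugate harmonic functions and the Hardy space $H^1$ in the rational Dunkl setting}, J. Fourier Anal. Appl. 25 (2019), 2356--2418.

\bibitem{BO} S. Ben Sa\"id, B. {\O}rsted, \emph{The wave equation for Dunkl operators}, Indag. Math. (N.S.) 16 (2005), 351--391.

\bibitem{Bui} T. A. Bui, \emph{Harmonic analysis in Dunkl settings}, arXiv:2412.01067.

\bibitem{CLWW} D.-C. Chang, J. Li, C. Wen, L. Wu, \emph{Non-radial Dunkl multipliers at the $L^2$-Sobolev threshold}, arXiv:2609.14298.

\bibitem{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.

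\bibitem{CW} R. R. Coifman, G. Weiss, \emph{Extensions of Hardy spaces and their use in analysis}, Bull. Amer. Math. Soc. 83 (1977), 569--645.

\bibitem{CS} M. Cowling, A. Sikora, \emph{A spectral multiplier theorem for a sublaplacian on $\mathrm{SU}(2)$}, Math. Z. 238 (2001), 1--36.

\bibitem{Dunkl89} C. F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem{Dunkl91} C. F. Dunkl, \emph{Integral kernels with reflection group invariance}, Canad. J. Math. 43 (1991), 1213--1227.

\bibitem{DH} J. Dziuba\'nski, A. Hejna, \emph{H\"ormander's multiplier theorem for the Dunkl transform}, J. Funct. Anal. 277 (2019), 2133--2159; arXiv:1807.02640.

\bibitem{DHatom} J. Dziuba\'nski, A. Hejna, \emph{Remark on atomic decompositions for Hardy space $H^1$ in the rational Dunkl setting}, arXiv:1803.10302.

\bibitem{DHrem} J. Dziuba\'nski, A. Hejna, \emph{Remarks on Dunkl translations of non-radial kernels}, arXiv:2211.02518.

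\bibitem{DHL} J. Dziuba\'nski, A. Hejna-\L y\.zwa, \emph{A remark on H\"ormander multipliers on Dunkl Hardy spaces}, arXiv:2609.18621.

\bibitem{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{deJeu} M. F. E. de Jeu, \emph{The Dunkl transform}, Invent. Math. 113 (1993), 147--162.

\bibitem{LQ} H. Li, B. Qian, \emph{Li--Yau inequalities for Dunkl heat equations}, arXiv:2105.10132.

\bibitem{Mej} H. Mejjaoli, \emph{Dunkl hyperbolic equations}, SIGMA 4 (2008), Paper 084.

\bibitem{Opdam} E. M. Opdam, \emph{Harmonic analysis for certain representations of graded Hecke algebras}, Acta Math. 175 (1995), 75--121.

\bibitem{R99} M. R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. 98 (1999), 445--463.

\bibitem{Rsurvey} M. R\"osler, \emph{Dunkl operators: theory and applications}, in: Orthogonal Polynomials and Special Functions, Lecture Notes in Math. 1817, Springer, 2003, 93--135.

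\bibitem{SW} A. Sikora, J. Wright, \emph{Imaginary powers of Laplace operators}, Proc. Amer. Math. Soc. 129 (2001), 1745--1754.

\end{thebibliography}

\end{document}
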